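\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[On the universal cover of an $\RCD(K,\infty)$-space]{On the universal cover of a finite-dimensional $\RCD(K,\infty)$-space}
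\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mondino and Wei proved that $\RCD^*(K,N)$-spaces with $N<\infty$ have a universal cover, and J.~Wang proved that it is simply connected. We remove the parameter $N$ from both theorems. If an $\RCD(K,\infty)$-space has a subset of positive measure and finite Hausdorff dimension, then its small loops contract in small balls, and it has a simply connected universal cover which is again $\RCD(K,\infty)$. Neither doubling nor local compactness is assumed. In infinite dimension each of the two theorems fails, even for compact spaces with $K>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lower Ricci bounds restrict the fundamental group because they pass to the universal cover. Some of these restrictions need no dimension term in the curvature condition. For instance, a complete manifold with ${\rm Ric}+{\rm Hess}\,V\ge K>0$ has finite fundamental group \cite{Wy}. On a singular space, however, one must first show that there is a universal cover.

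This was done for Ricci limit spaces by Sormani and Wei \cite{SW1,SW2}, and for $\RCD^*(K,N)$-spaces with $N<\infty$ by Mondino and Wei \cite{MW}. The cover was later shown to be simply connected: by Pan and Wei \cite{PW} for non-collapsed limits, and by J.~Wang for all Ricci limits \cite{W1} and all $\RCD^*(K,N)$-spaces \cite{W2}. The arguments of \cite{MW,W2} depend on $N<\infty$ in three ways:
\begin{enumerate}
\item Euclidean tangent cones and the Abresch--Gromoll inequality exclude short essential loops at almost every point.
\item The Bishop--Gromov inequality carries this information to the other points.
\item Local compactness is used to construct homotopies and to globalize the curvature bound.
\end{enumerate}
In this paper we replace all three by arguments based on the heat flow.

\subsection{Lower Ricci bounds with no dimension term}
An $\RCD(K,\infty)$-space \cite{AGS2,AGMR} is a $\CD(K,\infty)$-space with quadratic Cheeger energy. The value $N=\infty$ does not mean that the space has infinite dimension. For example, $[0,1]$ with the measure $e^{-1/x}\d x$ is $\RCD(0,\infty)$, but the measure is not doubling, so no finite $N$ is admissible.

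Let $n(x)\in\{0,1,\dots,\infty\}$ be the local dimension of the tangent module \cite{Gi}, that is, the maximal number of Sobolev functions with independent gradients at $x$. A direct definition is given in Section \ref{ss:rcd}. We call $X$ \emph{finite-dimensional} if $n<\infty$ on a set of positive measure. By Lemma \ref{lem:const}, this holds whenever some Borel set of positive measure has finite Hausdorff dimension.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $(X,\sfd,\mm)$ be a finite-dimensional $\RCD(K,\infty)$-space, $K\in\R$.
\begin{enumerate}
\item[(i)] For every $x\in X$ and $R>0$ there is $r>0$ such that every loop in $B_r(x)$ is contractible in $B_R(x)$.
\item[(ii)] $X$ has a simply connected universal cover $(\tilde X,\tilde\sfd,\tilde\mm)$, and this cover is an $\RCD(K,\infty)$-space.
\item[(iii)] For $\mm$-a.e.\ $x$, every $\eps>0$ and all sufficiently small $r$, every loop in $B_r(x)$ is contractible in $B_{(1+\eps)r}(x)$.
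\end{enumerate}
\end{theorem}

An $\RCD^*(K,N)$-space is $\RCD(K,\infty)$ and has Hausdorff dimension at most $N$ \cite{EKS}. So Theorem \ref{thm:main} contains the existence theorem of \cite{MW} and the main theorem of \cite{W2}. For non-collapsed Ricci limits, the estimate in (iii) holds at every point \cite{PW}.

\begin{corollary}\label{cor:finite}
A finite-dimensional $\RCD(K,\infty)$-space with $K>0$ has finite fundamental group.
\end{corollary}

Part of the proof works in any dimension.

\begin{theorem}\label{thm:free}
Let $(X,\sfd,\mm)$ be any $\RCD(K,\infty)$-space.
\begin{enumerate}
\item[(i)] $X$ has a universal cover if and only if some ball is evenly covered by all connected coverings of $X$.
\item[(ii)] Every connected covering space of $X$ is $\RCD(K,\infty)$.
\end{enumerate}
\end{theorem}

Part (ii) should be compared with the local-to-global theorem of \cite{AMS}, which assumes local compactness. Finally, the hypothesis on the dimension in Theorem \ref{thm:main} cannot be removed.

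\begin{theorem}\label{thm:ex}
There are compact $\RCD(1,\infty)$-spaces $X_1,X_2$ such that $X_1$ has no universal cover, while $X_2$ is its own universal cover and has uncountable fundamental group.
\end{theorem}

We keep the plan of \cite{SW1,MW}: first exclude short loops at one point, then propagate. The main tool is a random homotopy which moves each point of a curve by a Brownian motion and controls the length of the curve. Being a homotopy, it lifts to any covering of any open set containing it. On manifolds this is the horizontal diffusion of \cite{ACT}; for two starting points in an $\RCD(K,\infty)$-space it is Sturm's coupling \cite{St2}. An entropy bound for the diagonal of the homotopy, in the spirit of \cite{ATW}, replaces Bishop--Gromov.

The dimension enters through the Fisher information of the heat kernel, which we show to be asymptotic to $n/2t$ at almost every pole. Together with the random homotopy, this replaces both the tangent cones and the excess estimate. The entropy and Fisher information of the heat kernel have also been used to study regular points when $N<\infty$; see \cite{Ren}. Our last step, from stability of coverings to contractibility, is the construction of \cite{PW,W2}.

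\begin{remark}[Open problems]
The method needs a linear heat flow. It says nothing about $\CD$-spaces that are not infinitesimally Hilbertian. We also do not know whether (iii) of Theorem \ref{thm:main} holds at every point.
\end{remark}

Section \ref{s:prel} collects the results we quote. Section \ref{s:free} constructs the random homotopy and proves Theorem \ref{thm:free}. Section \ref{s:heat} studies the heat kernel at small times, and Section \ref{s:main} proves Theorem \ref{thm:main}. The examples are in Section \ref{s:ex}.

\section{Preliminaries}\label{s:prel}

Throughout, $(X,\sfd)$ is a complete separable length space with more than one point, and $\mm$ is a Borel measure with full support which is finite on bounded sets. Balls are open, and $\lip f$ is the local Lipschitz constant of $f$. The relative entropy of probability measures satisfies
\begin{equation}\label{eq:gibbs}
\int f\,\d\mu\le\cH(\mu|\nu)+\log\int e^f\d\nu .
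\end{equation}
Taking $f=-1_A\log\nu(A)$ gives
\begin{equation}\label{eq:half}
\mu(A)\ge\tfrac12\quad\Longrightarrow\quad\nu(A)\ge\tfrac14e^{-2\cH(\mu|\nu)} .
\end{equation}

\subsection{Coverings of open sets}
As in \cite{Sp,MW}, a universal cover is a connected covering which covers every other connected covering. It need not be simply connected.

Let $U\subset X$ be open and connected, and let $\cU$ be an open cover of $U$. The conjugates of loops lying in members of $\cU$ generate a normal subgroup $\pi_1(U,\cU)$ of $\pi_1(U)$. It is the group of a regular covering $U_\cU\to U$, and the group of every connected covering contains some $\pi_1(U,\cU)$ \cite[Section 2.5]{Sp}.

\begin{definition}
A ball $B\subset U$ is \emph{$U$-stable} if, for every $\cU$, all loops in $B$ lift to loops in $U_\cU$.
\end{definition}

Equivalently, $B$ is evenly covered by all connected coverings of $U$. A $U$-stable ball is $U'$-stable for every connected open $U'\supset U$. Moreover,
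\begin{equation}\label{eq:crit}
X\text{ has a universal cover}\iff X\text{ is a union of $X$-stable balls}.
\end{equation}
Indeed, a ball evenly covered by a universal cover is $X$-stable. Conversely, if $\cU$ consists of $X$-stable balls, then $\pi_1(X,\cU)$ lies in the group of every connected covering, so $X_\cU$ is universal.

\subsection{Lifted distance and measure}
On a connected covering $\pi:Y\to U$, let $\tilde\sfd(y,z)$ be the infimum of the lengths of the projections of paths from $y$ to $z$. Let $\tilde\mm(A)=\int\#(A\cap\pi^{-1}(x))\,\d\mm(x)$. On small balls $\pi$ is a measure-preserving isometry. The space $Y$ is connected and locally separable, hence separable. It is complete if $U=X$.

If $B_r(x)\subset U$, lifting almost shortest paths gives
\begin{equation}\label{eq:fibre}
\tilde\sfd(\pi^{-1}(x),z)=\sfd(x,\pi z)\qquad\text{for }z\in\pi^{-1}(B_r(x)).
\end{equation}
Suppose in addition that distinct points of $\pi^{-1}(x)$ are at distance at least $2r$. Then $\pi^{-1}(B_r(x))$ is the disjoint union of the $r$-balls around them, so all loops in $B_r(x)$ lift to loops.

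\subsection{$\RCD(K,\infty)$-spaces}\label{ss:rcd}
From now on $X$ is $\RCD(K,\infty)$ and $P_t=e^{t\Delta}$ is its heat flow. We write $\tau=\tau(t)=\int_0^te^{2Ks}\d s=t+O(t^2)$. Estimates with an unspecified constant $C$ are for $t\le1$. We use the following known facts.

\smallskip\noindent
{\bf (R1)} \cite[Section 6]{AGS2}, \cite[Section 7]{AGMR}. For every $x$ we have $P_tf(x)=\int f\,\d p_t^x$, where $p_t^x=\rho_t^x\mm$ is a probability measure. The kernel $\rho_t^x(y)$ is jointly measurable and a.e.\ symmetric. If $f$ is bounded, $P_tf$ is Lipschitz. If $f\in W^{1,2}$ and $|\nabla f|\le L$, then $f$ has an $L$-Lipschitz representative (the Sobolev-to-Lipschitz property), and $(\lip P_tf)^2\le e^{-2Kt}P_t|\nabla f|^2$ everywhere.

\smallskip\noindent
{\bf (R2)} \cite{Sa}. We have $|\nabla P_tf|\le e^{-Kt}P_t|\nabla f|$ a.e., and $W_\infty(p_t^x,p_t^y)\le e^{-Kt}\sfd(x,y)$.

\smallskip\noindent
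{\bf (R3)} \cite[Corollary 2.3]{AGS3}. For a.e.\ $x$,
\[
2\tau|\nabla P_tf|^2(x)\le\Var_{p_t^x}(f)\le Ct\,P_t|\nabla f|^2(x).
\]
Here $f\in L^2$ in the first inequality and $f\in W^{1,2}$ in the second. For bounded $f$ the second inequality holds at every $x$. To see this, integrate it at time $t-s$ against $p_s^x$, and note that $\Var_{p_s^x}(P_{t-s}f)\to0$ as $s\downarrow0$.

\smallskip\noindent
{\bf (R4)} \cite[Theorem 3.1, Proposition 4.1]{Li}. For $f\ge0$, $q>1$ and all $x,y$,
\[
(P_tf(y))^q\le P_t(f^q)(x)\exp\frac{q\,\sfd(x,y)^2}{4(q-1)\tau},\qquad
\cH(p_t^y|p_t^x)\le\frac{\sfd(x,y)^2}{4\tau}.
\]

\smallskip\noindent
{\bf (R5)} The curve $t\mapsto p_t^x$ is the ${\rm EVI}_K$ gradient flow of the entropy starting at $\delta_x$. Put
\[
H_t(x)=\int\log\rho_t^x\,\d p_t^x,\qquad
I_t(x)=\int|\nabla\log\rho_t^x|^2\d p_t^x:=4\int|\nabla\sqrt{\rho_t^x}|^2\d\mm .
\]
By \cite[Theorem 9.3]{AGS1} and \cite[Theorem 3.5]{MS}, the curve has $W_2$-speed $\sqrt{I_t}$, we have $H_s-H_t=\int_s^tI_r\,\d r$, and $e^{2Kt}I_t$ is non-increasing. On each bounded subset of $X$, $H_t$ is bounded for fixed $t$, and $t^2I_t$ is bounded uniformly in $t\le1$.

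\smallskip\noindent
{\bf (R6)} The Dirichlet form $2\Ch$ is quasi-regular, strongly local and conservative \cite{AGS2,Sa}. Hence for a.e.\ $x$ there is a Markov law $\PP_x$ on continuous paths $\omega$ from $x$ with transition kernels $p_t$. On $C([0,T],X)$, the measure $\PP_\mm=\int\PP_x\,\d\mm$ is invariant under the time reversal $\omega\mapsto\check\omega$. Let $f$ be $1$-Lipschitz with bounded support. The Lyons--Zheng decomposition (\cite{LZ}, \cite[Theorem 5.7.1]{FOT}) gives
\[
\sup_{t\le T}|f(\omega_t)-f(\omega_0)|\le M(\omega)+M(\check\omega)\qquad\PP_\mm\text{-a.e.},
\]
where $M$ is the maximum modulus of a continuous martingale which starts at $0$ and has quadratic variation at most $2T$. In particular $\EE_y\,e^{M^2/8T}\le3$ for a.e.\ $y$.

\smallskip\noindent
{\bf (R7)} \cite[Theorem 4.17, Corollary 4.18]{AGS3}. Consider a complete separable length space with a fully supported measure. It is $\RCD(K,\infty)$ provided that the balls of radius $R$ around some point have measure at most $Ce^{CR^2}$, the Cheeger energy is quadratic, the Sobolev-to-Lipschitz property holds, and $|\nabla P_tf|^2\le e^{-2Kt}P_t|\nabla f|^2$ for all $f\in W^{1,2}$ and $t>0$.

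\smallskip
Let $\cT$ be the space of $\varphi\in D(\Delta)$ with $\varphi,|\nabla\varphi|,\Delta\varphi\in L^1\cap L^\infty$. By (R2), it is invariant under $P_t$ and contains $\int\eta(s)P_sf\,\d s$ for all $\eta\in C_c^\infty(0,\infty)$ and all Lipschitz $f$ with bounded support. So it is dense in $W^{1,2}$ and in $L^1$.

Fix a sequence $(\varphi_i)\subset\cT$ which is dense in $W^{1,2}$. Then $n(x)$ is the rank of the infinite matrix $(\langle\nabla\varphi_i,\nabla\varphi_j\rangle(x))_{i,j}$. By density, the gradients of any $k+1$ Sobolev functions have vanishing Gram determinant a.e.\ on $\{n=k\}$.

\section{Coverings of $\RCD(K,\infty)$-spaces of any dimension}\label{s:free}

This section proves Theorem \ref{thm:free}. Its first part follows from \eqref{eq:crit} and the next local statement.

\begin{theorem}\label{thm:prop}
Let $U\subset X$ be open and connected. If there is one $U$-stable ball, then every point of $U$ is the centre of a $U$-stable ball.
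\end{theorem}

We begin with the random homotopy.

\begin{lemma}\label{lem:hom}
The law $\PP_x$ exists for every $x\in X$. Let $c:[0,1]\to X$ be $\ell$-Lipschitz and let $T>0$. There is a random continuous map $\Phi:[0,1]\times[0,T]\to X$ such that:
\begin{enumerate}
\item[(a)] $\Phi(u,\cdot)$ has law $\PP_{c(u)}$ for each $u$;
\item[(b)] $\Phi(\cdot,t)$ is $e^{-Kt}\ell$-Lipschitz for each $t$;
\item[(c)] the law $Q$ of the diagonal $t\mapsto\Phi(t/T,t)$ satisfies $\cH(Q|\PP_{c(0)})\le e^{4|K|T}\ell^2/4T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be a power of $2$ and $h=T/k$. Given $z^0,\dots,z^k\in X$, (R2) and the gluing lemma provide a coupling $(y^0,\dots,y^k)$ of the measures $p_h^{z^i}$ with
\[
\sfd(y^i,y^{i+1})\le e^{-Kh}\sfd(z^i,z^{i+1})\qquad\text{for all }i.
\]
These couplings form a compact set, and the dependence on $(z^i)$ has closed graph. So one of them can be selected measurably. Let $Z_j=(Z_j^0,\dots,Z_j^k)$ be the resulting Markov chain, started at $Z_0^i=c(i/k)$. Each coordinate is a Markov chain with kernel $p_h$, and $\sfd(Z_j^i,Z_j^{i+1})\le e^{-Kjh}\ell/k$.

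Put $W_j=Z_j^j$. Given $Z_0,\dots,Z_j$, the law of $W_{j+1}$ is $p_h^z$, where $z=Z_j^{j+1}$ is within $e^{|K|T}\ell/k$ of $W_j$. Now use (R4), convexity of the entropy and its chain rule. The law of $(W_j)_{j\le k}$, relative to the $p_h$-chain from $c(0)$, has entropy at most
\[
k\,\frac{e^{2|K|T}\ell^2}{4k^2\tau(h)}\le\frac{e^{4|K|T}\ell^2}{4T}.
\]

Set $\Phi_k(i/k,jh)=Z_j^i$. For dyadic $u$ and $t/T$, the law of $\Phi_k(u,t)$ is $p_t^{c(u)}$ for all large $k$. Hence a subsequence converges in finite-dimensional distributions to a family $\Phi$ indexed by dyadic pairs. This family satisfies (b). By lower semicontinuity, every finite marginal of its diagonal satisfies the entropy bound.

Apply this first to arbitrarily short paths from a given $x$ to points $y$ for which $\PP_y$ exists. It follows that the Markov process from $x$, at dyadic times, is a.s.\ uniformly continuous. So $\PP_x$ exists, and by (b) it depends weakly continuously on $x$.

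For general $c$ we now know that $\Phi$ is uniformly continuous in $t$ for each dyadic $u$, and uniformly Lipschitz in $u$. Its continuous extension satisfies (a) and (b). It satisfies (c) because the entropy on path space is the supremum of the entropies of the dyadic marginals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Let $B=B_{r_0}(x_0)$ be $U$-stable, let $x\in U$, and let $\alpha$ be a rectifiable path in $U$ from $x$ to $x_0$. Choose $\delta\in(0,r_0)$ such that the $4\delta$-neighbourhood of $\alpha$ lies in $U$. Cut $\alpha$ into arcs of length at most $\delta$ by points $y_1=x,\dots,y_m=x_0$. Choose $T>0$ with $e^{|K|T}\le2$ and
\[
\PP_{y_i}\Big(\sup_{t\le T}\sfd(y_i,\omega_t)\ge\delta\Big)\le\frac1{2m}\qquad(1\le i\le m).
\]

Fix an open cover $\cU$ and a point $\tilde x\in U_\cU$ over $x$. Let $N(\cU)$ be the number of endpoints of lifts from $\tilde x$ of loops at $x$ of length at most $\delta$. We claim that $N(\cU)$ is bounded independently of $\cU$.

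Let $\gamma$ be such a loop, and let $c$ be $\gamma$ followed by $\alpha$, with constant speed. Let $S_\gamma$ be the sheet over $B$ in which the lift of $c$ from $\tilde x$ ends. Let $A_\gamma$ be the set of paths $[0,T]\to U$ from $x$ whose lift from $\tilde x$ ends in $S_\gamma$. Loops whose lifts have different endpoints give disjoint sets $A_\gamma$.

Apply Lemma \ref{lem:hom} to $c$. With probability at least $1/2$, the $m$ paths starting at the points $y_i$ all move by less than $\delta$. In that case $\Phi$ takes values in $U$ by (b), and $\Phi(1,\cdot)$ stays in $B$. The diagonal is then homotopic in $U$ to $c$ followed by $\Phi(1,\cdot)$, so it belongs to $A_\gamma$. Thus $Q(A_\gamma)\ge1/2$. By (c) and \eqref{eq:half}, $\PP_x(A_\gamma)\ge c_0$ for some $c_0>0$ independent of $\gamma$ and $\cU$. Hence $N(\cU)\le1/c_0$.

Choose $\cU$ maximizing $N$. Choose $\delta'\le\delta$ so that $B_{\delta'}(x)$ lies in a member of $\cU$. If $\mathcal V$ refines $\cU$, the map $U_{\mathcal V}\to U_\cU$ is surjective on the endpoints counted by $N$, so it is bijective on them. Therefore loops at $x$ shorter than $\delta'$ lift to loops in $U_{\mathcal V}$. By the observation after \eqref{eq:fibre}, so do all loops in $B_{\delta'/2}(x)$. Any open cover has a common refinement with $\cU$, so this ball is $U$-stable.
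\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(ii)]
Let $\pi:Y\to X$ be a connected covering. Lifting Brownian paths gives a conservative Markov process on $Y$ with continuous paths. Denote its kernels by $\tilde p_t^y$ and its semigroup by $\tilde P_t$. Started from $\tilde\mm$, the process gives a set of paths the $\PP_\mm$-integral of the number of lifts in that set. This measure is invariant under time reversal, so $\tilde P_t$ is symmetric. We write $\tilde\EE$ for the integral with respect to this measure.

Lifting Lemma \ref{lem:hom} gives
\begin{equation}\label{eq:lift}
\cH(\tilde p_t^z|\tilde p_t^y)\le e^{4|K|t}\,\tilde\sfd(y,z)^2/4t .
\end{equation}
It also shows that $e^{-Kt}\tilde P_t(\lip f)$ is an upper gradient of $\tilde P_tf$ for bounded Lipschitz $f$. We verify the hypotheses of (R7).

\smallskip
{\bf Step 1}: volume growth. (Harnack inequalities are also used for this purpose in \cite{Pi}.) Take a ball $B$ of finite measure centred at $o$, and $t$ with $\tilde p_t^o(B)\ge1/2$. By \eqref{eq:lift} and \eqref{eq:half}, $\tilde p_t^y(B)\ge\frac14e^{-CR^2}$ for $y\in B_R(o)$. Integrating in $y$ and using symmetry gives $\tilde\mm(B_R(o))\le4e^{CR^2}\tilde\mm(B)$.

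Since paths are continuous, $\tilde P_t$ is strongly continuous on $L^2$. Its Dirichlet form is
\[
\mathcal E(f)=\sup_{t>0}\frac1{2t}\,\tilde\EE|f(\omega_t)-f(\omega_0)|^2 .
\]

{\bf Step 2}: $2\Ch_Y\le\mathcal E$. Let $f\in L^2\cap L^\infty$. By \eqref{eq:lift} and Pinsker's inequality, $\tilde P_tf$ is Lipschitz. Apply \eqref{eq:gibbs} to $\beta\,\tilde\sfd(y,z)f$, let $z\to y$, and optimize in $\beta>0$. The squared ascending slope of $\tilde P_tf$ at $y$ is then at most $e^{4|K|t}\Var_{\tilde p_t^y}(f)/2t$. The ascending slope is an upper gradient, so
\[
2\Ch_Y(\tilde P_tf)\le e^{4|K|t}\,\frac{\|f\|_2^2-\|\tilde P_tf\|_2^2}{2t}\le e^{4|K|t}\mathcal E(f).
\]
Let $t\downarrow0$. Unbounded $f$ are handled by truncation.

\smallskip
{\bf Step 3}: $\mathcal E\le2\Ch_Y$. By relaxation it suffices to prove $\mathcal E(f)\le\int(\lip f)^2\d\tilde\mm$ for Lipschitz $f$ with bounded support.

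Let $F\subset Y$ be compact. Choose finitely many Lipschitz functions $\chi_i\ge0$ with $\sum\chi_i\le1$ and equality on $F$. We take $\chi_i$ supported in a ball $B_{r_i}(y_i)$ such that $\pi$ maps $B_{2r_i}(y_i)$ isometrically onto a ball. Put $a(y,z)=f(z)-f(y)$ if $y,z\in F$ and $\tilde\sfd(y,z)<\min r_i$, and $a(y,z)=0$ otherwise.

For Lipschitz functions $\chi,g$ on $X$ with bounded support, the definition of the carr\'e du champ gives
\[
\frac1{2h}\int\chi(x)\int|g-g(x)|^2\,\d p_h^x\,\d\mm(x)\longrightarrow\int\chi|\nabla g|^2\d\mm\qquad(h\downarrow0).
\]
Transplant $\chi_i$ and $f|_{B_{2r_i}(y_i)}$ to $X$, extend them, and sum over $i$. We obtain
\begin{equation}\label{eq:onestep}
\limsup_{h\downarrow0}\frac1{2h}\tilde\EE\,a(\omega_0,\omega_h)^2\le\int(\lip f)^2\d\tilde\mm .
\end{equation}

Next we use a variant of the Markov type inequality of \cite{Ba}. Let $h=t/k$, $a_j=a(\omega_{jh},\omega_{(j+1)h})$ and $b(y)=\int a(y,\cdot)\,\d\tilde p_h^y$. Since $a$ is antisymmetric and the process is reversible,
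\[
\tilde\EE\,a_ia_j=-\int b\,\tilde P_{(j-i-1)h}b\,\d\tilde\mm\le0\qquad(i<j).
\]
Hence $\tilde\EE(\sum_{j<k}a_j)^2\le k\,\tilde\EE a_0^2$. On a path which stays in $F$, the sum equals $f(\omega_t)-f(\omega_0)$ for large $k$. Fatou's lemma and \eqref{eq:onestep} give
\[
\tilde\EE\big[|f(\omega_t)-f(\omega_0)|^2;\ \omega([0,t])\subset F\big]\le2t\int(\lip f)^2\d\tilde\mm .
\]
The path measure is carried by a countable union of compact sets, so we may drop the restriction to $F$.

\smallskip
{\bf Step 4}: conclusion. By Steps 2 and 3, $\Ch_Y$ is quadratic and its heat flow is $\tilde P_t$. The upper gradient bound after \eqref{eq:lift} and relaxation give $|\nabla\tilde P_tf|^2\le e^{-2Kt}\tilde P_t|\nabla f|^2$.

Finally, let $f\in W^{1,2}(Y)$ with $|\nabla f|\le1$. By truncation we may assume it is bounded. Cutting off and applying (R1) on $X$ shows that $f$ has a continuous representative. For small $r$, (R1) also shows that $\min\{|f-f(y)|,(r-\tilde\sfd(y,\cdot))_+\}$ is $1$-Lipschitz. So $\lip f\le1$ everywhere, and $f$ is $1$-Lipschitz because $Y$ is a length space. Now (R7) applies.
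\end{proof}

\section{The heat kernel is Euclidean at small times}\label{s:heat}

For $\varphi\in\cT^k$, let $G_\varphi$ be the Gram matrix of the gradients of its components. We call $\varphi$ a \emph{$k$-chart at $x$} if $P_t|G_\varphi-\Id|(x)\to0$ as $t\downarrow0$. We call $x$ \emph{$k$-regular} if there is a $k$-chart at $x$ and $2tI_t(x)\to k$. The letter $Z$ denotes a standard Gaussian vector. The next theorem is all that Section \ref{s:main} needs from this section.

\begin{theorem}\label{thm:reg}
If $X$ is finite-dimensional, there is an integer $n$ such that a.e.\ point is $n$-regular. At an $n$-regular point $x$ the following hold.
\begin{enumerate}
\item[(a)] Let $r_j\to0$ and $\sfd(x,w_j)\le(\lambda+o(1))r_j$. After passing to a subsequence, there is $a\in\R^n$ with $|a|\le\lambda$ and the following property. For every $s>0$, the law of $\sfd(x,\cdot)/r_j$ under $p^{w_j}_{sr_j^2}$ converges to the law of $|a+\sqrt{2s}\,Z|$.
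\item[(b)] $\PP_x(\sup_{t\le T}\sfd(x,\omega_t)>r)\le C_xT/r^2$ for $r,T\in(0,1)$.
\end{enumerate}
\end{theorem}

\subsection{Estimates which do not involve the dimension}
The first inequality below is a form of a device of Hein--Naber \cite{HN} and Bamler \cite{Bam}.

\begin{lemma}\label{lem:var}
For every $x$ and every Borel set $A$,
\begin{gather}
\Var_{p_t^x}(\log\rho_t^x)\le CtI_t(x),\label{eq:var}\\
t\int_A|\nabla\log\rho_{2t}^x|^2\d p_{2t}^x\le C\,(1+tI_t(x))\,p_{2t}^x(A)^{1/2}.\label{eq:ui}
\end{gather}
\end{lemma}

\begin{proof}
Up to additive constants, the truncations of $\log\rho_t^x$ are bounded Sobolev functions. Applying (R3) to them gives \eqref{eq:var}.

For $f\ge0$ put $E(f)=P_t(f\log f)-P_tf\log P_tf$. Let $f$ be bounded. In (R4) take $q=1+\beta\,\sfd(x,y)$, let $y\to x$, and optimize in $\beta>0$. This bounds the ascending slope of $\log P_tf$ and gives
\[
4\tau|\nabla\sqrt{P_tf}|^2\le E(f)\quad\text{a.e.}
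\]
The formula $E(f)=\inf_{c>0}P_t(f\log(f/c)-f+c)$ shows that $E(\min\{f,k\})\le E(f)$. So, by lower semicontinuity, the inequality also holds for $f=\rho_t^x$. Integrating it over $A$ gives
\[
\tau\int_A|\nabla\log\rho_{2t}^x|^2\d p_{2t}^x\le\EE_x[1_A(\omega_{2t})L],\qquad
L=\log\rho_t^x(\omega_t)-\log\rho_{2t}^x(\omega_{2t}).
\]
By (R5) and \eqref{eq:var}, $0\le\EE_xL=H_t-H_{2t}\le CtI_t$ and $\Var L\le CtI_t$. The Cauchy--Schwarz inequality gives \eqref{eq:ui}.
\end{proof}

Let $\psi\in\cT$, let $g$ be bounded and Lipschitz, and put $\dv(g\nabla\psi)=g\Delta\psi+\langle\nabla g,\nabla\psi\rangle$. Let $\rho=\rho_t^x$, and let $\theta(\rho)$ be $\rho$ or $\rho\log\rho$. Truncation, with \eqref{eq:var} for dominated convergence, yields
\begin{equation}\label{eq:ibp}
\int g\,\theta'(\rho)\langle\nabla\rho,\nabla\psi\rangle\,\d\mm=-\int\theta(\rho)\dv(g\nabla\psi)\,\d\mm .
\end{equation}
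For $\varphi\in\cT$ set
\[
a_t(x,y)=\langle\nabla\log\rho_t^x,\nabla P_t\varphi\rangle(y),\qquad
e_t(x,y)=a_t(x,y)-\frac{\varphi(x)-P_t\varphi(y)}{2\tau}.
\]
By \eqref{eq:ibp} and Pettis' theorem, $x\mapsto\langle\nabla\rho_t^x,\nabla P_t\varphi\rangle\in L^1$ is measurable. So $a_t$ has a jointly measurable version. Let $\mu_t$ be the symmetric measure $\rho_t^x(y)\,\d\mm(x)\d\mm(y)$.

\begin{lemma}\label{lem:bis}
We have $\int e_t^2\,\d\mu_t\le C_\varphi$. Moreover $\int a_t(x,y)\,\d p_t^y(x)=0$ for a.e.\ $y$.
\end{lemma}

\begin{proof}
By (R3), the bilinear expression
\[
Q(f,g)=P_t(fg)-P_tf\,P_tg-2\tau\langle\nabla P_tf,\nabla P_tg\rangle
\]
is a.e.\ non-negative for $f=g$. Let $f$ be bounded with bounded support. Testing with \eqref{eq:ibp} shows that $\langle\nabla P_tf,\nabla P_t\varphi\rangle(y)=\int f(x)a_t(x,y)\,\d p_t^y(x)$ for a.e.\ $y$. Therefore
\[
\Big|2\tau\int f\,e_t(\cdot,y)\,\d p_t^y\Big|^2=Q(f,\varphi)(y)^2\le\Var_{p_t^y}(f)\;Q(\varphi,\varphi)(y).
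\]
Let $f$ range over the rational step functions on a countable generating ring of bounded sets. For a.e.\ $y$ we conclude that $2\tau e_t(\cdot,y)$ has mean zero under $p_t^y$, and second moment at most $Q(\varphi,\varphi)(y)$. The zero mean gives the second assertion.

Finally, use the spectral theorem, the bound $1-e^{-u}-ue^{-u}\le u^2/2$ for $u\ge0$, and $\tau=t+O(t^2)$. They give
\[
\int Q(\varphi,\varphi)\,\d\mm=\|\varphi\|_2^2-\|P_t\varphi\|_2^2-2\tau\|\nabla P_t\varphi\|_2^2\le C_\varphi t^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\varphi$ be a $k$-chart at $x$. If $t\downarrow0$ and $\sfd(x,w)=O(\sqrt t)$, then the law of $(\varphi-\varphi(w))/\sqrt{2t}$ under $p_t^w$ converges to that of $Z$, and the second moments converge. Moreover $|\varphi(z)-\varphi(x)|\le(1+o(1))\,\sfd(x,z)$ as $z\to x$.
\end{lemma}

\begin{proof}
By (R4) with $q=2$, we have $P_{\sigma t}|G_\varphi-\Id|(w)\to0$ for each $\sigma\in(0,1]$, uniformly in such $w$. The function $G_\varphi$ is bounded. For smooth $F$ we have, at every point,
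\[
P_tF(\varphi)-F(\varphi)=\int_0^tP_s\big[DF(\varphi)\cdot\Delta\varphi+{\rm tr}(D^2F(\varphi)G_\varphi)\big]\d s .
\]
Taking $F=|\cdot-\varphi(w)|^2$ gives first $P_t|\varphi-\varphi(w)|^2(w)=O(t)$, and then $P_t|\varphi-\varphi(w)|^2(w)=2kt+o(t)$. Now take $F(v)=\exp(i\xi\cdot(v-\varphi(w))/\sqrt{2t})$. The function $h(\sigma)=P_{\sigma t}F(\varphi)(w)$ satisfies $h(\sigma)=1-\frac12|\xi|^2\int_0^\sigma h+o(1)$, uniformly on $[0,1]$. So $h(1)\to e^{-|\xi|^2/2}$.

For the last claim put $t=\sfd(x,z)^2$. By (R1), $\lip P_t(\xi\cdot\varphi)\le1+o(1)$ on $B_{2\sqrt t}(x)$, uniformly over unit vectors $\xi$. Since $X$ is a length space and $|P_t\varphi-\varphi|\le C_\varphi t$, the claim follows.
\end{proof}

\subsection{Fisher information and dimension}

\begin{lemma}\label{lem:fisher}
For a.e.\ $x$ there is a $k$-chart at $x$ for every integer $k\le n(x)$, and $2tI_t(x)\to n(x)$ as $t\downarrow0$.
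\end{lemma}

\begin{proof}
By Stein's maximal theorem \cite[Chapter III]{Ste}, $P_tf\to f$ a.e.\ for $f\in L^2$. Apply this to $|f-q|$, $q\in\mathbb Q$, cut off to large balls. We get $P_t|f-f(x)|(x)\to0$ for a.e.\ $x$, for each bounded Borel $f$. We consider only points $x$ where this holds for all the functions $\langle\nabla\varphi_i,\nabla\varphi_j\rangle$ and $1_{\{n=k\}}$.

For $\varphi\in\cT$ consider
\begin{equation}\label{eq:bc}
P_t|\nabla(P_t\varphi-\varphi)|^2(x)+t\int e_t(x,\cdot)^2\,\d p_t^x .
\end{equation}
Its integral in $x$ is $O(t)$, by the spectral theorem and Lemma \ref{lem:bis}. Hence it tends to $0$ along $t_j=j^{-2}$ for a.e.\ $x$. We may assume that this holds at $x$ for all $\varphi_i$, and thus for their linear combinations.

Let $k\le n(x)$. Choose $k$ linear combinations of the $\varphi_i$, forming a map $\varphi$ with $G_\varphi(x)=\Id$. This is a $k$-chart at $x$. Let $a_t=a_t(x,\cdot)$ be the corresponding $\R^k$-valued function. Let $t\to0$ along $(t_j)$. By \eqref{eq:bc},
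\[
\sqrt{2t}\,a_t=-\frac{\varphi-\varphi(x)}{\sqrt{2t}}+o(1)\quad\text{in }L^2(p_t^x).
\]
By Lemma \ref{lem:clt}, the functions $2t|a_t|^2$ are therefore uniformly integrable, and their means tend to $k$.

Fix $\eta\in(0,1)$. Let $D_t$ be the set where the eigenvalues of $G_{P_t\varphi}$ lie in $[1-\eta,1+\eta]$. By \eqref{eq:bc}, $p_t^x(D_t)\to1$. On $D_t$ we have $|a_t|^2\le(1+\eta)|\nabla\log\rho_t^x|^2$. So $J(t):=2tI_t(x)$ satisfies $\liminf J(t_j)\ge k/(1+\eta)$. Since $e^{2Kt}I_t$ is monotone and $t_{j+1}/t_j\to1$, we obtain $\liminf_{t\downarrow0}J(t)\ge n(x)$.

Now let $k=n(x)<\infty$. The set $D_t\cap\{n=k\}$ still has $p_t^x$-measure tending to $1$. On it the gradients of the components of $P_t\varphi$ form a basis, so $(1-\eta)|\nabla\log\rho_t^x|^2\le|a_t|^2$. On its complement we use \eqref{eq:ui}. This gives
\[
J(t_j)\le\frac k{1-\eta}+o(1)\,\big(1+J(t_j/2)\big).
\]
By monotonicity again,
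\begin{equation}\label{eq:boot}
J(t)\le\frac k{1-\eta}+o(1)\,\big(1+J(t/4)\big)\qquad(t\downarrow0).
\end{equation}
In particular $J(t)\le C+J(t/4)/8$ for small $t$. By (R5), $J(t)\le C_x/t$, so $8^{-i}J(4^{-i}t)\to0$ as $i\to\infty$. Iterating, we see that $J$ is bounded. Then \eqref{eq:boot} gives $\limsup J\le k/(1-\eta)$, and we let $\eta\downarrow0$.
\end{proof}

We shall need regular points in every ball. For $N<\infty$ the dimension is constant by Bru\`e--Semola \cite{BS}. We include a proof which covers $N=\infty$. The bound on $R_t$ in it is a form of the commutator estimate of \cite{AT}.

\begin{lemma}\label{lem:const}
The function $n$ is a.e.\ constant. Its value is at most the Hausdorff dimension of any Borel set of positive measure.
\end{lemma}

\begin{proof}
Write $t=e^{-s}$, so that $\partial_sH_t=tI_t$. By Lemma \ref{lem:fisher},
\begin{equation}\label{eq:Hlim}
2H_t(x)/s\to n(x)\quad\text{a.e., as }s\to\infty .
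\end{equation}
Put $L^x=\log\rho_t^x-H_t(x)$. Use $\cH(p_t^z|p_t^x)\ge0$, then (R4) with $q=2$ and \eqref{eq:var}, to get
\[
H_t(z)-H_t(x)\ge\int L^x\,\d(p_t^z-p_t^x)\ge-\Big(CtI_t(x)\big(e^{\sfd(x,z)^2/2\tau}-1\big)\Big)^{1/2}.
\]
So $H_t$ is Lipschitz on bounded sets.

Fix $\varphi\in\cT$ and put $\psi=P_t\varphi$. For a.e.\ $x$ we have $H_t(x)=\int\rho_t^y(x)\log\rho_t^y(x)\,\d\mm(y)$. Apply \eqref{eq:ibp} to each $\rho_t^y$, with $g$ of bounded support, and integrate in $y$. Lemmas \ref{lem:var} and \ref{lem:bis} justify Fubini's theorem. Using the zero mean in Lemma \ref{lem:bis}, we find
\[
\langle\nabla H_t,\nabla\psi\rangle(x)=\int L^x(y)\,a_t(y,x)\,\d p_t^x(y)\quad\text{for a.e.\ }x.
\]
Let $R_t(x,y)=a_t(x,y)+a_t(y,x)$. By Lemma \ref{lem:bis} and $\|\varphi-P_t\varphi\|_2=O(t)$, it is bounded in $L^2(\mu_t)$ uniformly in $t\le1$. By \eqref{eq:ibp} with $g=1$,
\[
\langle\nabla H_t,\nabla\psi\rangle(x)=\int\big(L^xR_t(x,\cdot)+(L^x-1)\Delta\psi\big)\,\d p_t^x .
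\]
Hence \eqref{eq:var} gives $|\langle\nabla H_t,\nabla P_t\varphi\rangle|\le b_t\,(1+\partial_sH_t)^{1/2}$, where $\|b_t\|_2\le C_\varphi$.

Fix $k\ge1$ and let $A=\{n\ge k\}$. By \eqref{eq:Hlim}, the functions $u_s=\min\{1,(2H_t/s-k+1)_+\}$ tend to $1_A$ a.e. For Lipschitz $g$ with bounded support $B$, the last estimate gives
\[
\Big|\int u_s\dv(g\nabla P_t\varphi)\,\d\mm\Big|^2\le\frac{C_{\varphi,g}}{s^2}\int_B(1+\partial_sH_t)\,1_{\{0\le2H_t\le ks\}}\,\d\mm .
\]
Since $H_t$ is monotone in $s$, the last integral has average at most $(1+k)\mm(B)$ over $s\in[S,2S]$. So the right-hand side tends to $0$ along some sequence $s\to\infty$, and $\int_A\dv(g\nabla\varphi)\,\d\mm=0$.

Letting $g\uparrow1$ gives $\int_A\Delta\varphi\,\d\mm=0$ for all $\varphi\in\cT$. Hence $P_t1_A=1_A$ a.e. As $P_t1_A$ is continuous and $X$ is connected, $A$ or its complement is null. Thus $n$ is constant.

Finally, \eqref{eq:gibbs} and (R4) give $\log P_t\rho_t^x\ge H_t(x)-C$ on $B_{\sqrt t}(x)$. Since $P_t\rho_t^x$ has integral $1$, we get $\mm(B_{\sqrt t}(x))\le Ce^{-H_t(x)}$. Let $\alpha<n$. By \eqref{eq:Hlim}, for a.e.\ $x$ we have $\mm(B_r(x))\le r^\alpha$ for all small $r$. The mass distribution principle gives the bound on Hausdorff dimension.
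\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The first assertion follows from Lemmas \ref{lem:fisher} and \ref{lem:const}. Let $x$ be $n$-regular, with chart $\varphi$.

(a) By (R5),
\[
\Big(\int\sfd(x,\cdot)^2\d p_t^x\Big)^{1/2}=W_2(\delta_x,p_t^x)\le\int_0^t\sqrt{I_s(x)}\,\d s=(\sqrt n+o(1))\sqrt{2t}.
\]
So the laws of $(\varphi-\varphi(x),\sfd(x,\cdot))/\sqrt{2t}$ under $p_t^x$ are tight. Any limit $(Z,D)$ satisfies $\EE D^2\le n$. By Lemma \ref{lem:clt}, $Z$ is standard Gaussian and $D\ge|Z|$. Hence $D=|Z|$. In other words,
\[
t^{-1/2}\big(\sfd(x,\cdot)-|\varphi-\varphi(x)|\big)\to0\quad\text{in $p_t^x$-probability}.
\]
By (R4), the same holds in $p_t^w$-probability when $\sfd(x,w)=O(\sqrt t)$. Pass to a subsequence along which $(\varphi(w_j)-\varphi(x))/r_j$ has a limit $a$. Lemma \ref{lem:clt} now gives (a).

(b) Apply (R6) on $[0,t]$ to $f=(1-\sfd(x,\cdot))_+$. Under $\PP_x$, the law of $(\omega_{t+\sigma})_{\sigma\le t}$ is $\nu=\rho_t^x(\omega_0)\PP_\mm$. The probability measure $\nu'=\rho_{2t}^x(\omega_t)\PP_\mm$ is the time reversal of a Brownian law, and
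\[
\cH(\nu|\nu')=H_t(x)-H_{2t}(x)\le C_x .
\]
By \eqref{eq:gibbs}, both $M(\omega)^2$ and $M(\check\omega)^2$ have $\nu$-integral at most $C_xt$. So the oscillation of $f(\omega)$ on $[t,2t]$ has $L^2(\PP_x)$-norm at most $C_x\sqrt t$. Sum over $t=2^{-i}T$, $i\ge1$, and apply Chebyshev's inequality.
\end{proof}

\section{Finite-dimensional spaces have a simply connected universal cover}\label{s:main}

To prove Theorem \ref{thm:main} we must produce stable balls. They are found at regular points.

\begin{theorem}\label{thm:stab}
Let $x$ be an $n$-regular point and $\eps\in(0,1/2]$. For all sufficiently small $r$, the ball $B_r(x)$ is $B_{(1+\eps)r}(x)$-stable.
\end{theorem}

As in Sormani's Halfway Lemma \cite{So} and in \cite{SW1,MW}, we look at the midpoint of a shortest essential loop. We move the loop by the random homotopy for a rescaled time $s$. Because the curve is hardly stretched, the mean excess of the midpoint is $O(s)$. But its distance from $x$ fluctuates by $\sqrt s$, and this forces a mean excess of that order.

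\begin{proof}
Suppose not. By the observation after \eqref{eq:fibre}, there are $r_j\to0$ and regular coverings $Y_j$ of balls centred at $x$ of radius at least $(1+\eps)r_j$ with the following property: the infimum of the distances between distinct points over $x$ equals $2r_j$. Choose a $(2+1/j)r_j$-Lipschitz loop $c_j:[0,1]\to X$ at $x$ whose lift $\tilde c_j$ joins distinct points $\tilde x_0,\tilde x_1$.

On $Y_j$ put $v_i=\tilde\sfd(\tilde x_i,\cdot)/r_j$ and $v=\sfd(x,\pi(\cdot))/r_j$. By \eqref{eq:fibre} and the triangle inequality,
\begin{gather}
v_0+v_1\ge\max\{2,2v\},\qquad\max\{v_0,v_1\}\ge2-v,\label{eq:tri}\\
v_i=v\quad\text{wherever }v_i<1.\label{eq:near}
\end{gather}
For $u\in\{\frac14,\frac12,\frac34\}$, apply Theorem \ref{thm:reg}(a) to $w_j=c_j(u)$. Along a subsequence we obtain vectors $a_u\in\R^n$ with $|a_{1/4}|,|a_{3/4}|\le\frac12$ and $|a_{1/2}|\le1$.

Fix $s>0$. Let $\Phi$ be given by Lemma \ref{lem:hom} for $c_j$ and $T=sr_j^2$. Put $D_u^j=\sfd(x,\Phi(u,T))/r_j$. Let $\Omega_j$ be the event that $\Phi(0,\cdot)$ and $\Phi(1,\cdot)$ both stay within $\eps r_j/2$ of $x$. By Theorem \ref{thm:reg}(b), its probability is at least $1-Cs$. Here and below $C$ is independent of $j$ and $s$.

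Suppose that $\Omega_j$ occurs and $j$ is large. By Lemma \ref{lem:hom}(b), $\Phi$ takes values in $B_{(1+\eps)r_j}(x)$. So it has a lift $\tilde\Phi$ extending $\tilde c_j$. For the same reason, $v\le\frac45$ along the path $\tilde\Phi(\frac14,\cdot)$. This path starts at a point where $v_0<1$. By \eqref{eq:near} and continuity, $v_0=v$ along the whole path. In the same way $v_1=v$ along $\tilde\Phi(\frac34,\cdot)$. Using Lemma \ref{lem:hom}(b) once more, at the point $\tilde\Phi(\frac12,T)$ we have
\begin{equation}\label{eq:mid}
v_0\le D^j_{1/4}+\tfrac12+o(1),\qquad v_1\le D^j_{3/4}+\tfrac12+o(1),\qquad v=D^j_{1/2}.
\end{equation}

Let $(D_{1/4},D_{1/2},D_{3/4})$ be a subsequential limit in law as $j\to\infty$. Each $D_u$ has the law of $|a_u+\sqrt{2s}\,Z|$. By \eqref{eq:tri} and \eqref{eq:mid}, with probability at least $1-Cs$ we have
\begin{gather*}
W:=D_{1/4}+D_{3/4}-1-2(D_{1/2}-1)_+\ge0,\\
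\max\{D_{1/4},D_{3/4}\}+D_{1/2}\ge\tfrac32 .
\end{gather*}
The vectors $a_u$ do not depend on $s$. Letting $s\downarrow0$ in these inequalities shows that $|a_{1/4}|=|a_{3/4}|=\frac12$ and $|a_{1/2}|=1$. It follows that $\EE W^2\le Cs$. Since $W<0$ with probability at most $Cs$, the Cauchy--Schwarz inequality gives $\EE W\ge-Cs$.

On the other hand,
\begin{gather*}
\EE D_{1/4}=\EE D_{3/4}\le\sqrt{\tfrac14+2ns}\le\tfrac12+2ns,\\
\EE(D_{1/2}-1)_+\ge\sqrt{2s}\;\EE\,(a_{1/2}\cdot Z)_+=\sqrt{s/\pi}.
\end{gather*}
Thus $\EE W\le4ns-2\sqrt{s/\pi}$. For small $s$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:reg}, every ball $B_R(y)$ contains a regular point. By Theorem \ref{thm:stab}, it contains a $B_R(y)$-stable ball. By Theorem \ref{thm:prop}, there is a $B_R(y)$-stable ball $V(y,R)$ centred at $y$.

(i) We follow \cite{PW,W2}. Using balls of variable radius makes local compactness unnecessary. Put $R_k=2^{-k}R/4$.

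Consider a loop in $V(y,R_k)$, defined on the boundary of a closed disc $D$. Let $U=B_{R_k}(y)$ and $\cU=\{V(y',R_{k+1})\cap U:y'\in U\}$. By stability, the loop belongs to $\pi_1(U,\cU)$. So it extends to a map into $U$, defined on $D$ minus the interiors of finitely many disjoint closed discs contained in the interior of $D$. The boundary of each of these discs is mapped into some $V(y',R_{k+1})$ with $y'\in U$. After a homeomorphism of $D$, their diameters are at most half that of $D$.

Start with a loop in $V(x,R_0)$ and repeat this in every removed disc. Consider a disc of generation $k$, with associated centre $y$. All values ever assigned in this disc, and all later centres associated with its subdiscs, lie within $\sum_{i\ge k}R_i=2R_k$ of $y$.

If a point lies in discs of every generation, map it to the limit of the associated centres, which exists by completeness. The resulting map is continuous at such a point, since the point is interior to each of these discs. Any other point has a neighbourhood on which the construction ends after finitely many steps, so the map is continuous there too. Its image lies within $R/2$ of $x$. This proves (i).

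(ii) By (i), $X$ is semi-locally simply connected. It is also connected and locally path connected, so it has a simply connected universal cover \cite[Section 2.5]{Sp}. The cover is $\RCD(K,\infty)$ by Theorem \ref{thm:free}(ii).

(iii) By (i), every ball $U$ has an open cover $\cU$ for which $\pi_1(U,\cU)$ is trivial. So loops in a $U$-stable ball are contractible in $U$. Now apply Theorems \ref{thm:reg} and \ref{thm:stab}.
\end{proof}

\subsection{Application to the fundamental group}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
A $\CD(K,\infty)$-space with $K>0$ has finite total mass \cite[Theorem 4.26]{St1}. By Theorem \ref{thm:main}(ii), this applies to $\tilde X$. Hence $|\pi_1(X)|\,\mm(X)=\tilde\mm(\tilde X)<\infty$.
\end{proof}

\section{Finite dimension is necessary}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Fix radii $0<r_i\le2^{-i}$. Infinite products carry the $\ell^2$ distance and the product of the normalized volumes. Both spaces will be measured Gromov--Hausdorff limits of closed manifolds with ${\rm Ric}\ge1$. They are then $\RCD(1,\infty)$ by stability \cite{AGS2}.

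The first space is a positively curved version of the classical infinite torus. Let $X_1=\prod_i\R P^2(r_i)$, where the $i$-th factor has curvature $r_i^{-2}$. It is the limit of the finite products. Every ball contains a whole copy of the $i$-th factor for large $i$, and this copy is not evenly covered by the double cover in that factor. By \eqref{eq:crit}, $X_1$ has no universal cover.

For the second space, let $q_i$ be the $i$-th prime. Let $L_i=S^3(r_i)/\Z_{q_i}$, where $\Z_{q_i}$ acts on $\mathbb C^2$ by scalars. The circle acts isometrically on $L_i$ by $e^{\mathrm i\theta}\cdot[z]=[e^{\mathrm i\theta/q_i}z]$, and an orbit generates $\pi_1(L_i)$. Let it act on the unit sphere $S^3$ by the Hopf action. Using the diagonal action, set
\[
X_2=\Big(S^3\times\prod_iL_i\Big)\Big/S^1,
\]
with the quotient distance and measure. It is the limit of the manifolds $(S^3\times L_1\times\dots\times L_k)/S^1$. The orbits in these finite products are geodesics of constant length. So the quotient measure is the normalized volume, and O'Neill's formula gives ${\rm Ric}\ge2$.

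The quotient map is the pull-back of the Hopf bundle under $X_2\to S^2$. Its homotopy sequence gives
\[
\pi_1(X_2)=\Big(\prod_i\Z_{q_i}\Big)\Big/\Z\cdot(1,1,\dots),
\]
which is uncountable.

Consider any connected covering of $X_2$. For large $k$, all elements of $\prod_{i>k}\Z_{q_i}$ are represented by loops in one evenly covered ball. So they lie in the group of the covering. By the Chinese remainder theorem, $\prod_{i>k}\Z_{q_i}$ maps onto $\pi_1(X_2)$. Hence the covering is trivial, and $X_2$ is its own universal cover.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino, T.~Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{AGS1} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).
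\bibitem{AGS2} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).
\bibitem{AGS3} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds}, Ann. Probab. 43 (2015).
\bibitem{AMS} L.~Ambrosio, A.~Mondino, G.~Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $\RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. 26 (2016).
\bibitem{AT} L.~Ambrosio, D.~Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).
\bibitem{ACT} M.~Arnaudon, K.~A.~Coulibaly, A.~Thalmaier, \emph{Horizontal diffusion in $C^1$ path space}, S\'eminaire de Probabilit\'es XLIII, Springer, 2011.
\bibitem{ATW} M.~Arnaudon, A.~Thalmaier, F.-Y.~Wang, \emph{Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below}, Bull. Sci. Math. 130 (2006).
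\bibitem{Ba} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. 2 (1992).
\bibitem{Bam} R.~Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.
\bibitem{BS} E.~Bru\`e, D.~Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{EKS} M.~Erbar, K.~Kuwada, K.-T.~Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015).
\bibitem{FOT} M.~Fukushima, Y.~Oshima, M.~Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
\bibitem{Gi} N.~Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{HN} H.-J.~Hein, A.~Naber, \emph{New logarithmic Sobolev inequalities and an $\eps$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014).
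\bibitem{Li} H.~Li, \emph{Dimension-free Harnack inequalities on $\RCD(K,\infty)$ spaces}, J. Theoret. Probab. 29 (2016).
\bibitem{LZ} T.~Lyons, W.~Zheng, \emph{A crossing estimate for the canonical process on a Dirichlet space and a tightness result}, Ast\'erisque 157--158 (1988).
\bibitem{MW} A.~Mondino, G.~Wei, \emph{On the universal cover and the fundamental group of an $\RCD^*(K,N)$-space}, J. Reine Angew. Math. 753 (2019).
\bibitem{MS} M.~Muratori, G.~Savar\'e, \emph{Gradient flows and evolution variational inequalities in metric spaces. I}, J. Funct. Anal. 278 (2020).
\bibitem{PW} J.~Pan, G.~Wei, \emph{Semi-local simple connectedness of non-collapsing Ricci limit spaces}, J. Eur. Math. Soc. 24 (2022).
\bibitem{Pi} M.~Picerni, \emph{On the volume growth assumption in the Eulerian definition of RCD spaces}, arXiv:2611.22383.
\bibitem{Ren} T.~Ren, \emph{The regular set of Ricci limit spaces}, arXiv:2610.41449.
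\bibitem{Sa} G.~Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).
\bibitem{So} C.~Sormani, \emph{Nonnegative Ricci curvature, small linear diameter growth and finite generation of fundamental groups}, J. Differential Geom. 54 (2000).
\bibitem{SW1} C.~Sormani, G.~Wei, \emph{Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{SW2} C.~Sormani, G.~Wei, \emph{Universal covers for Hausdorff limits of noncompact spaces}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{Sp} E.~Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.
\bibitem{Ste} E.~M.~Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton Univ. Press, 1970.
\bibitem{St1} K.-T.~Sturm, \emph{On the geometry of metric measure spaces. I}, Acta Math. 196 (2006).
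\bibitem{St2} K.-T.~Sturm, \emph{Metric measure spaces with variable Ricci bounds and couplings of Brownian motions}, Festschrift Masatoshi Fukushima, World Scientific, 2015.
\bibitem{W1} J.~Wang, \emph{Ricci limit spaces are semi-locally simply connected}, J. Differential Geom. 128 (2024).
\bibitem{W2} J.~Wang, \emph{$\RCD^*(K,N)$ spaces are semi-locally simply connected}, J. Reine Angew. Math. 806 (2024).
\bibitem{Wy} W.~Wylie, \emph{Complete shrinking Ricci solitons have finite fundamental group}, Proc. Amer. Math. Soc. 136 (2008).
\end{thebibliography}

\end{document}
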